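\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\x}{{\bf x}}
\newcommand{\E}{{\bf E}}
\newcommand{\B}{{\bf B}}
\newcommand{\F}{{\bf F}}
\newcommand{\vv}{{\bf v}}
\newcommand{\jj}{{\bf j}}
\begin{document}

\title{{\bf EXTENDED ELECTRODYNAMICS\\ IN A MEDIUM}:\\
Flexibility, Rigidity and the Initial Value Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much the Donev--Tashkova equations for an electromagnetic
field in a medium, together with their Frobenius conditions, restrict the
field. Every smooth 2-form on Minkowski space is a limit of smooth exact
solutions with the same initial field, in every local H\"older norm of
exponent less than 1. This remains true when each current is required to be
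integrable on its own, and it fails in $C^1$. In particular there are
spatially finite (3+1)-solitons of every shape and velocity, and their
collisions can have any outcome. In vacuum we give a stronger system which
keeps all Maxwell fields and finite photon-like waves, and whose solutions
are determined by their initial values.
\end{abstract}

\newpage
\noindent{\bf \large 1. Preliminary notes}
\vskip 0.5cm
Extended Electrodynamics (EED) was proposed by Donev and Tashkova as a
nonlinear enlargement of Maxwell's theory with room for spatially finite
solitons. Its basic system [1] balances the energy-momentum exchanged between
the field and a medium. The medium enters through four 1-forms, the currents.
These are subjected to Frobenius conditions, which are meant to express the
absence of dissipation. On the strength of a count of 24 equations for 22
unknowns, it is suggested in [1] that the system should fix the evolution.
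The interaction of solitons is left open there.

Most later work concerns the vacuum. The nonlinear vacuum solutions are null
[3]. They include finite waves with an arbitrary phase function [4], and among
these are the screw solitons of [6]. For a medium, the strongest existence
result known to us is the family of [2], which gives a (3+1)-dimensional form
to (1+1)-dimensional solitons (see the summaries in [1] and [5]).

We pass from such special families to arbitrary fields. Theorem 1 converts any
2-form, by a local linear operation, into an exact solution uniformly close to
it. Theorem 2 shows that the solutions stay dense under the strongest version
of the Frobenius conditions. Theorem 3 shows that the range of norms is sharp.
So the expectation of [1] fails completely: no law for the field that is stable
under uniform limits follows from the equations. Theorem 4 restores uniqueness
in vacuum by changing the equations.

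Several ideas are borrowed. The contrast between flexibility in a weak norm
and rigidity in a strong one goes back to Nash [7] and Gromov [8]. Section 3
combines potentials of Hertz--Whittaker type [9] with two devices of control
theory, algebraic solvability [10] and switching [11]. In Section 4, pushing a
current onto the edges of a lattice is a smooth form of the Federer--Fleming
deformation [12]. Disjoint tubes are used as in the Mikado flows of [13], and
the expansion is the usual two-scale one [14]. Divergence-free fields obeying
the Frobenius condition were studied, for a different purpose, by Briane and
Milton [15].

\vskip 1cm
\noindent{\bf \large 2. Equations for the field and for the currents}
\vskip 0.5cm
All objects are smooth. Minkowski space has coordinates $x=(t,\x)$ and metric
${\rm diag}(-1,1,1,1)$. We put
\[
(*F)_{\mu\nu}=\tfrac12\varepsilon_{\mu\nu\kappa\lambda}F^{\kappa\lambda},\quad
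\varepsilon_{0123}=1,\quad
(\delta\omega)_{\mu\ldots}=-\partial^\nu\omega_{\nu\mu\ldots},\quad
(F\cdot\alpha)_\mu=F_{\mu\nu}\alpha^\nu .
\]
Then $d\delta+\delta d=\Box=\partial_t^2-\Delta$, $d*\delta=0$, and $**=-1$ on
2-forms. The 1-forms $J=\delta F$ and $K=\delta*F$ are conserved, and up to
sign they equal $*d*F$ and $*dF$.

The field equations, (14) in [1], are
\begin{equation}\label{eed}
\begin{gathered}
F\cdot(J-\alpha^1)=0,\qquad (*F)\cdot(K-\alpha^4)=0,\\
F\cdot(K-\alpha^2)+(*F)\cdot(J-\alpha^3)=0 .
\end{gathered}
\end{equation}
Our sign conventions differ from those of [1], which affects only the signs of
the $\alpha^i$. The assumption on the currents, (17) in [1], is
\begin{equation}\label{fr2}
d\alpha^i\wedge\alpha^i\wedge\alpha^j=0,\qquad i\neq j .
\end{equation}
The final count in [1] refers to its equation (16) instead, which is the
stronger condition
\begin{equation}\label{fr1}
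d\alpha^i\wedge\alpha^i=0,\qquad i=1,2,3,4 .
\end{equation}
We treat both. Call $F$ {\it admissible} if (\ref{eed}) and (\ref{fr2}) hold
for some currents, and {\it strictly admissible} if (\ref{eed}) and
(\ref{fr1}) do. As in [1], where Maxwell's theory is a special case, the
currents may vanish or be linearly dependent.

Write $E_k=F_{k0}$, $\B=(F_{23},F_{31},F_{12})$ and $\F=\E+i\B$. The time
components of $J$ and $K$ are $\pm\dv\E$ and $\pm\dv\B$. Their spatial parts
are given by
\begin{equation}\label{L}
-{\bf J}+i{\bf K}=L\F,\qquad L=\partial_t+i\rot .
\end{equation}
The currents $\alpha^i$ can be eliminated as follows.

\vskip 0.3cm\noindent{\bf Lemma 1.} {\it The field $F$ is admissible if
\begin{equation}\label{jk2}
dJ\wedge J\wedge K=dK\wedge K\wedge J=0,
\end{equation}
and strictly admissible if
\begin{equation}\label{jk1}
dJ\wedge J=dK\wedge K=0 .
\end{equation}
On the set where $\E\cdot\B\neq0$ these conditions are also necessary.}
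\vskip 0.3cm

For sufficiency take $\alpha^1=\alpha^3=J$ and $\alpha^2=\alpha^4=K$. For
necessity note that $\det F=\det *F=(\E\cdot\B)^2$, so that (\ref{eed}) forces
$\alpha^1=J$ and $\alpha^4=K$.

In particular every closed 2-form is admissible, so a bare failure of
uniqueness is elementary. Closed forms are not dense, however, and in general
they are not strictly admissible.

We shall use Kirchhoff's formula. The solution of $\Box w=g$ with zero Cauchy
data at $t=t_0$ is
\begin{equation}\label{kir}
w(t,\x)=\int_{t_0}^t(t-t')\,\bigl\langle g(t',\x+(t-t'){\bf n})\bigr\rangle\,dt',
\end{equation}
where the brackets denote the average over unit vectors ${\bf n}$. All
$O$-estimates below are uniform on compact sets.

\vskip 1cm
\noindent{\bf \large 3. Solutions of prescribed shape and motion}
\vskip 0.5cm
Condition (\ref{jk2}) holds on any open set where $J$ and $K$ are both
combinations of $dt$ and a single $dx^k$. Indeed, $J\wedge K$ is then a
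multiple of $dt\wedge dx^k$, while every term of $dJ$ and $dK$ contains $dt$
or $dx^k$. This suggests letting the three components of the spatial currents
act one after another.

\vskip 0.3cm\noindent{\bf Theorem 1.} {\it For every $h>0$ there is a linear
operator $P_h$ on 2-forms such that, for every $F$:

{\rm(i)} $P_hF$ is admissible;

{\rm(ii)} $P_hF=F$ on each hyperplane $t=nh$, $n\in\mathbb Z$;

{\rm(iii)} $P_hF-F=O(h)$ and $\partial(P_hF)=O(1)$ as $h\to0$;

{\rm(iv)} for $nh\le t\le(n+1)h$, the value $P_hF(t,\x)$ depends only on $F$
and its derivatives on the set $nh\le t'\le(n+1)h$, $|\x'-\x|\le h$.

\noindent The operator commutes with spatial translations and with the shift
$t\to t+h$.}
\vskip 0.3cm

\noindent{\it Proof.} Put $L'=\partial_t^2-i\partial_t\rot-\grad\dv$. Since
$\rot\rot=\grad\dv-\Delta$, we have
\[
LL'=\partial_t\Box ,
\]
and this operator acts on each Cartesian component separately. Let $f=L\F$.
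For each integer $n$ let $w_n$ solve $\Box w_n=-f$ with zero Cauchy data at
$t=nh$, and let $u_n=\int_{nh}^t w_n\,dt'$. Then $\partial_t\Box u_n=-f$, and
all derivatives of $u_n$ of order at most two vanish at $t=nh$.

For $k=1,2,3$ fix a smooth function $\zeta_k:\mathbb R\to[0,1]$ equal to 0 up
to $(2k-1)/7$ and to 1 from $2k/7$ on. The three transition intervals are
disjoint and lie inside $(0,1)$. On the slab $nh\le t\le(n+1)h$ define the
components of a complex vector $\Pi$ by
\[
\Pi^k=\bigl(1-\zeta_k(t/h-n)\bigr)u_n^k+\zeta_k(t/h-n)\,u_{n+1}^k .
\]
Near $t=nh$ we have $\Pi=u_n$ on both sides, so $\Pi$ is smooth. Let $P_hF$ be
the 2-form whose complex vector is $\F+L'\Pi$. Linearity, the commutation
properties and (ii) are immediate, and (iv) follows from (\ref{kir}).

The $k$-th component of $L(\F+L'\Pi)=f+\partial_t\Box\Pi$ vanishes unless
$t/h-n$ lies in the $k$-th transition interval. By (\ref{L}), near any point
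the forms $J$ and $K$ of $P_hF$ are therefore combinations of $dt$ and a single
$dx^k$. Lemma 1 gives (i).

For $|t-nh|\le h$, formula (\ref{kir}) and its $t$-derivative give
$w_n=O(h^2)$ and $\partial_tw_n=O(h)$, and the same bounds hold for their
spatial derivatives. Also $\partial_t^2w_n=\Delta w_n-f=O(1)$. Hence
$\partial_t^mu_n=O(h^{3-m})$ for $0\le m\le3$, again with all spatial
derivatives. Each derivative of a cut-off costs a factor $h^{-1}$, so $\Pi$
obeys the same estimates. As $L'$ has order two, (iii) follows.
\hfill$\square$
\vskip 0.3cm

Now let $\phi(\x)$ be any 2-form with compactly supported components, and let
$\vv$ be any velocity. Apply $P_h$ to the form with components
$\phi(\x-\vv t)$. The result $S$ is admissible, has compact support at each
time, and satisfies
\[
S(0,\x)=\phi(\x),\qquad S(t+h,\x+h\vv)=S(t,\x).
\]
It is a finite soliton with an internal period $h$. It never spreads, and its
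energy and momentum return to their values after each period.

\vskip 0.3cm\noindent{\bf Corollary.} {\it Finite solitons exist with every
profile, velocity and period. Every finite sum of the solitons just
constructed, with a common period $h$, is admissible. If $S_-$ and $S_+$ are
two such sums, there is a spatially finite admissible field equal to $S_-$ for
$t\le0$ and to $S_+$ for $t\ge h$.}
\vskip 0.3cm

Indeed, $S_\pm=P_hF_\pm$ by linearity, where $F_\pm$ are sums of moving
profiles. By (iv), the required field is $P_h((1-\chi)F_-+\chi F_+)$ with
$\chi=\zeta_1(t/h)$. Thus the equations let solitons pass through each other,
scatter, merge or disappear, all from the same past of the field and of the
currents.

\vskip 1cm
\noindent{\bf \large 4. Solutions with separately integrable currents}
\vskip 0.5cm
The currents of Section 3 need not satisfy (\ref{fr1}), because the ratio of
their two components depends on all four coordinates. But a 1-form
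$c=g\theta$, where $g$ is any function and $\theta$ is a 1-form in two of the
coordinates only, does satisfy
\begin{equation}\label{plane}
dc\wedge c=g^2\,d\theta\wedge\theta=0 .
\end{equation}
We shall confine the currents to disjoint networks of thin tubes, in each of
which they have this form.

\vskip 0.3cm\noindent{\bf Theorem 2.} {\it For every 2-form $F$ there are
strictly admissible fields $F_n$ such that $F_n=F$ at $t=0$, $F_n\to F$
uniformly on compact sets, and the first derivatives of $F_n$ are bounded on
compact sets uniformly in $n$. Consequently $F_n\to F$ in
$C^\gamma_{\rm loc}$ for every $\gamma<1$.}
\vskip 0.3cm

The proof needs two lemmas. Introduce the fast variables
\[
y^\mu(x)=\omega_\mu x^\mu/h\quad\text{(no sum)},\qquad
\omega_0=\sqrt7,\quad\omega_1=\omega_2=\omega_3=1 .
\]
The factor $\sqrt7$ will keep all lattice frequencies off the light cone. By a
{\it profile} we now mean a smooth function $s(x,y,h)$, defined for
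$0\le h\le h_0$ and 1-periodic in each $y^\mu$.

\vskip 0.3cm\noindent{\bf Lemma 2.} {\it Let $C=\rho(\x)\,d^3x+d\beta$, where
the 2-form $\beta$ vanishes for $|t|\le\tau$. For small $h$ there is a closed
3-form $C_h$ such that $c=*C_h$ satisfies $dc\wedge c=0$, and each component
of $C_h-C$ has the form $s(x,y(x),h)$. Here $s$ is a profile vanishing for
$|t|\le\tau/7$, and
\begin{equation}\label{lead}
s(x,y,0)=\sum_jb_j(x)g_j(y),\qquad |b_j|\le|\rho|+|\partial\beta| ,
\end{equation}
where the $g_j$ belong to a fixed finite list of smooth periodic functions of
mean zero, independent of $\rho$, $\beta$ and $\tau$.}
\vskip 0.3cm

\noindent{\it Proof.} Choose seven disjoint closed arcs $I_0,\dots,I_6$ in
$\mathbb R/\mathbb Z$. Let $\sigma_a$ be a smooth periodic function of mean 1
supported in $I_a$, and let $p_a$ be a periodic primitive of $\sigma_a-1$. The
staircase functions
\[
S_a^\mu=x^\mu+h\,p_a(y^\mu)/\omega_\mu
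\]
satisfy $dS_a^\mu=\sigma_a(y^\mu)dx^\mu$. No summation over Greek indices is
meant in this proof.

Number the six pairs $\kappa<\lambda$ by $a=1,\dots,6$, and write
$\beta=\sum_am_a\,dx^\kappa\wedge dx^\lambda$. Let $\mu,\nu$ be the other two
indices. Define maps $X_a$ and $Q$ by
\[
X_a^\mu=S_a^\mu,\quad X_a^\nu=S_a^\nu,\quad X_a^\kappa=S_0^\kappa,\quad
X_a^\lambda=S_0^\lambda,
\]
\[
Q^k=x^k+h\,\zeta_k(|t|/\tau)\,p_0(y^k),\qquad k=1,2,3 .
\]
Put $C_h=\sum_{a=0}^6C^a$, where
\[
C^0=\rho(Q)\,dQ^1\wedge dQ^2\wedge dQ^3,\qquad
C^a=d\bigl[m_a(X_a)\,dS_a^\kappa\wedge dS_a^\lambda\bigr]\quad(a\ge1).
\]
All seven terms are closed. For $a\ge1$ we have explicitly
\[
C^a=\sigma_a(y^\kappa)\sigma_a(y^\lambda)\;\theta_a\wedge dx^\kappa\wedge dx^\lambda,
\]
\[
\theta_a=(\partial_\mu m_a)(X_a)\,\sigma_a(y^\mu)\,dx^\mu
+(\partial_\nu m_a)(X_a)\,\sigma_a(y^\nu)\,dx^\nu .
\]

{\it The supports are disjoint.} Let $\Gamma_a$ be the closed set on which at
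least three of the four fast variables lie in $I_a$. These sets are pairwise
disjoint, since $3+3>4$. For $a\ge1$ the form $C^a$ is supported in
$\Gamma_a$. It also vanishes for $|t|\le13\tau/14$ when $h$ is small, because
$|X_a^0-t|$ is at most a constant times $h$. For $|t|\ge6\tau/7$ we have
$Q^k=S_0^k$, so in that region $C^0$ is supported in $\Gamma_0$.

{\it Each term is integrable.} Near a point where $C^a\ne0$, $a\ge1$, the
variables $y^\kappa,y^\lambda$ stay outside $I_0$. So $X_a^\kappa$ and
$X_a^\lambda$ are constant there, and $\theta_a$ is a 1-form in $x^\mu,x^\nu$
only. Hence $*C^a$ has the form required in (\ref{plane}). Near any given time
at most one of the functions $\zeta_k(|t|/\tau)$ varies, say the $k$-th. Then
$dQ^k$ is a 1-form in $t,x^k$ only, and each other $dQ^j$ is a multiple of
$dx^j$. So (\ref{plane}) applies to $*C^0$ too. With the disjointness of the
supports this gives $dc\wedge c=0$.

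{\it The profile.} The formulas show that the components of $C_h-C$ are
profiles and vanish for $|t|\le\tau/7$. Setting $h=0$ with $x$ and $y$ fixed,
we get
\[
C^0=\rho(\x)\prod_{k=1}^3\bigl(1+\zeta_kp_0'(y^k)\bigr)\,d^3x .
\]
Likewise $C^a$ becomes the sum of
\[
\partial_\mu m_a(x)\,\sigma_a(y^\mu)\sigma_a(y^\kappa)\sigma_a(y^\lambda)\,
dx^\mu\wedge dx^\kappa\wedge dx^\lambda
\]
and the same expression with $\nu$ in place of $\mu$. Since $p_0'$ has mean 0
and $\sigma_a$ has mean 1, subtracting $C$ gives (\ref{lead}).
\hfill$\square$
\vskip 0.3cm

Next we show that such oscillating sources produce only a small field.

\vskip 0.3cm\noindent{\bf Lemma 3.} {\it Let $s$ be as in Lemma 2, and let $W$
solve $\Box W=s(x,y(x),h)$ with zero Cauchy data at $t=0$. Then $W=0$ for
$|t|\le\tau/7$, and as $h\to0$
\[
\partial W=O(h),\qquad
|\partial^2W|\le c_0\bigl(|\rho|+|\partial\beta|\bigr)+O(h).
\]
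The constant $c_0$ is independent of $\rho$, $\beta$ and $\tau$.}
\vskip 0.3cm

\noindent{\it Proof.} The first assertion follows from (\ref{kir}). The
operator $\Lambda=7\partial_{y^0}^2-\sum_k\partial_{y^k}^2$ multiplies
$e^{2\pi i\,l\cdot y}$, $l\in\mathbb Z^4$, by
$-4\pi^2(7l_0^2-l_1^2-l_2^2-l_3^2)$. The integer in parentheses is nonzero for
$l\ne0$. Otherwise it would vanish for some $l$ with coprime entries, and then
$l_0^2+l_1^2+l_2^2+l_3^2\equiv0\pmod 8$. This forces all four entries to be
even, a contradiction. So $\Lambda^{-1}$ is defined on profiles of mean zero
in $y$, and maps them to such profiles.

For any profile $U$ the chain rule gives
\[
\Box\bigl[U(x,y(x),h)\bigr]=h^{-2}(\Lambda+hN)U,
\]
\[
N=2\Bigl(\sqrt7\,\partial_t\partial_{y^0}-\sum_k\partial_{x^k}\partial_{y^k}\Bigr)+h\Box_x .
\]
Split $s=\bar s+\tilde s$, where $\bar s(x,h)$ is the mean in $y$. By
(\ref{lead}), $\bar s$ and all its $x$-derivatives are $O(h)$. Take
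\[
U=h^2\sum_{j=0}^2(-h\Lambda^{-1}N)^j\Lambda^{-1}\tilde s .
\]
Then $h^{-2}(\Lambda+hN)U=\tilde s+h^3r$ for a profile $r$. Both $U$ and $r$
vanish for $|t|\le\tau/7$.

After the substitution $y=y(x)$, the difference $W-U$ has zero data and
satisfies $\Box(W-U)=\bar s-h^3r$. The right side is $O(h)$ together with its
derivatives up to order two, and it vanishes near $t=0$. Applying (\ref{kir})
to these derivatives gives $W-U=O(h)$ in $C^2_{\rm loc}$. Moreover $U$ differs
from $h^2\Lambda^{-1}s(x,y,0)$ by $h^3$ times a profile. Therefore
\[
W=h^2\sum_jb_j(x)\,(\Lambda^{-1}g_j)(y(x))+O(h)\quad\text{in }C^2_{\rm loc},
\]
and both estimates follow. \hfill$\square$
\vskip 0.3cm

\noindent{\it Proof of Theorem 2.} Let $G$ be the 2-form whose complex vector
solves the symmetric hyperbolic system $L{\bf G}=0$, with $G=F$ at $t=0$. Its
spatial currents vanish, so its charge densities are independent of time:
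\[
dG=\rho_m(\x)\,d^3x,\qquad d*G=\rho_e(\x)\,d^3x .
\]
Let $\chi$ be smooth, equal to 0 on $[-1,1]$ and to 1 outside $[-2,2]$. For
$0<\tau\le1$ put
\[
H_\tau=\chi(t/\tau)(F-G),\qquad F_\tau=G+H_\tau .
\]
Because $F-G$ vanishes at $t=0$, we have $F_\tau-F=O(\tau)$, and
$\partial H_\tau$ is locally bounded uniformly in $\tau$.

Fix $\tau$. Apply Lemma 2 to
\[
dF_\tau=\rho_m\,d^3x+dH_\tau,\qquad d*F_\tau=\rho_e\,d^3x+d*H_\tau,
\]
and call the resulting forms $C_h^m$ and $C_h^e$. Let the 3-forms $W^m,W^e$
solve
\[
\Box W^m=C_h^m-dF_\tau,\qquad \Box W^e=C_h^e-d*F_\tau
\]
with zero Cauchy data. The right sides are closed and vanish near $t=0$, so
$dW^m=dW^e=0$ by uniqueness for the wave equation. Hence the 2-form
\[
Z=\delta W^m-*\,\delta W^e
\]
satisfies $dZ=\Box W^m$ and $d*Z=\Box W^e$. That is,
\[
d(F_\tau+Z)=C_h^m,\qquad d*(F_\tau+Z)=C_h^e .
\]
By Lemmas 1 and 2 the field $F_\tau+Z$ is strictly admissible. It equals $G$
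near $t=0$. By Lemma 3,
\[
Z=O(h),\qquad
|\partial Z|\le c_1\bigl(|\rho_e|+|\rho_m|+|\partial H_\tau|\bigr)+O(h),
\]
with $c_1$ independent of $\tau$. Now take $\tau=1/n$, and take $h$ so small
that both $O(h)$ terms are below $1/n$ on the coordinate ball of radius $n$.
The resulting fields $F_n$ have the stated properties. H\"older convergence
follows by interpolation between $C^0$ and $C^1$. \hfill$\square$

\vskip 1cm
\noindent{\bf \large 5. Rigidity, and the case of independent currents}
\vskip 0.5cm
The approximating fields have bounded first derivatives. In general these
derivatives cannot be made to converge.

\vskip 0.3cm\noindent{\bf Theorem 3.} {\it If admissible fields $F_n$ converge
in $C^1_{\rm loc}$ to a smooth $F$, then $F$ satisfies {\rm(\ref{jk2})}
wherever $\E\cdot\B\ne0$. If the $F_n$ are strictly admissible, $F$ satisfies
{\rm(\ref{jk1})} there. The admissible fields are nowhere dense among smooth
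2-forms in the $C^1_{\rm loc}$ topology.}
\vskip 0.3cm

\noindent{\it Proof.} Take a point where $\E\cdot\B\ne0$. By Lemma 1, on a
fixed neighbourhood $J_n,K_n$ satisfy (\ref{jk2}) for large $n$, and they
converge uniformly to $J,K$. If $J\wedge K=0$ at the point, (\ref{jk2}) holds
there trivially.

Otherwise we use the classical argument for uniform limits of integrable
distributions. In suitable linear coordinates
$(p,q)\in\mathbb R^2\times\mathbb R^2$, the planes $\ker J_n\cap\ker K_n$ are
given near the point by $dq=A_n(p,q)\,dp$, with $|A_n|\le1$ and $A_n\to A$
uniformly. By the Frobenius theorem, through each nearby point passes a leaf
$q=g_n(p)$ defined over a ball of fixed radius. The $g_n$ are uniformly
Lipschitz, so a subsequence converges to a solution of $dg=A(p,g)\,dp$. Thus
$\ker J\cap\ker K$ has an integral surface through each nearby point, which
gives (\ref{jk2}). The same argument for the hyperplanes $\ker J_n$ and
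$\ker K_n$ gives (\ref{jk1}).

The value of $(\E\cdot\B)\,dJ\wedge J\wedge K$ at the origin is a polynomial
in the 2-jet of $F$. It is nonzero for $\E=(t,t^2,1)$, $\B=(0,0,1+t)$, where
$J=-dx^1-2t\,dx^2$ and $K=dx^3$. So it can be made nonzero by an arbitrarily
small perturbation of any given $F$. By the first part, the perturbed field is
outside the closure of the admissible fields. \hfill$\square$
\vskip 0.3cm

In Theorems 1 and 2 the four currents span at most two dimensions. One might
hope that uniqueness returns when they are linearly independent. It does not.

\vskip 0.3cm\noindent{\bf Proposition.} {\it Put $r=2t+x^1$, and let $e(r)$ be
any function with $e>0$ and $e'>0$. Then
\[
F=e\,dt\wedge dx^3+dx^1\wedge dx^2,\qquad
\alpha^1=2e'\,dx^3,\qquad \alpha^4=e'\,dx^2,
\]
\[
\alpha^2=\frac{2e'}{e}\Bigl(dx^3+\frac{e\,dr}{4(1+e^2)}\Bigr),\qquad
\alpha^3=-\frac{e'}{e}\Bigl(dx^2+dt-\frac{dr}{2(1+e^2)}\Bigr)
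\]
solve {\rm(\ref{eed})--(\ref{fr1})}, with $\E\cdot\B\neq0$ and
$\alpha^1\wedge\alpha^2\wedge\alpha^3\wedge\alpha^4\ne0$ everywhere.}
\vskip 0.3cm

Here $*F=dt\wedge dx^3-e\,dx^1\wedge dx^2$, so $J=\alpha^1$ and $K=\alpha^4$.
The third equation of (\ref{eed}) says that $e\alpha^2+\alpha^3=eK+J$ in the
components $0,3$, and that $\alpha^2-e\alpha^3=K-eJ$ in the components $1,2$.
Both hold by substitution. Each current is a multiple of a closed form, and
together they span $dx^3,dx^2,dr,dt$. Two functions $e$ that agree only for
$r\le0$ give different solutions with the same past below the spacelike
hyperplane $r=0$.

\vskip 1cm
\noindent{\bf \large 6. Vacuum equations that determine the field}
\vskip 0.5cm
Setting all $\alpha^i=0$ does not give uniqueness either, because of the free
phase function found in [4]. This can be repaired. The equations of [1] come
from the symmetrized tensor product on the plane in which
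$\Omega=F\otimes e_1+*F\otimes e_2$ takes its values. If the full tensor
product is used, the vacuum equations become
\begin{equation}\label{full}
F\cdot J=(*F)\cdot J=F\cdot K=(*F)\cdot K=0 .
\end{equation}
They imply (\ref{eed}) with zero currents, and hence the conservation of
Maxwell's energy-momentum tensor ([1], eq.~(5)).

Every vacuum Maxwell field solves (\ref{full}). So does every wave
\[
F=du\wedge(a\,dx^1+b\,dx^2),\qquad u=t-x^3,
\]
with arbitrary functions $a,b$ of $x^1,x^2,u$, since $J$ and $K$ are then
multiples of $du$. In particular $a,b$ may have compact support. Solutions
whose polarization turns along the rays, such as those of [6], are excluded.

\vskip 0.3cm\noindent{\bf Theorem 4.} {\it Two solutions of
{\rm(\ref{full})} on the slab $0\le t\le T$ that agree at $t=0$ coincide.}
\vskip 0.3cm

The fields are not assumed to be null, nonvanishing or decaying. The first
step of the proof is the familiar geodesic property of null radiation
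(compare [16] and [3]).

\vskip 0.3cm\noindent{\it Proof.} Let $(\rho,\jj)$ be the vector corresponding
to $J$ or to $K$, and let ${\cal U}$ be the set where it is nonzero. Equations
(\ref{full}) read
\[
\rho\E+\jj\times\B=0,\qquad \rho\B-\jj\times\E=0,\qquad
\jj\cdot\E=\jj\cdot\B=0 .
\]
Consider a point of ${\cal U}$ where $F\neq0$. There $\rho\ne0$, since
otherwise these relations give $\E=\B=0$. With $\vv=\jj/\rho$ we get
$\B=\vv\times\E$ and $\E=|\vv|^2\E$. Thus
\[
|\vv|=1,\qquad \vv=\E\times\B/|\E|^2 .
\]
Near such a point the energy-momentum tensor is a constant multiple of
$|\E|^2k\otimes k$, with $k=(1,\vv)$. Its conservation gives
\begin{equation}\label{geo}
(\partial_t+\vv\cdot\nabla)\vv=0 .
\end{equation}
Points with $F\ne0$ are dense in ${\cal U}$, because $J$ and $K$ vanish on any
open set where $F$ does. By continuity $|\jj|=|\rho|$ on ${\cal U}$. So $\vv$
is a smooth unit vector on all of ${\cal U}$, and (\ref{geo}) holds there.

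The integral curves of $k$ in ${\cal U}$ are therefore straight. Follow one of
them from a time $t_1$. The matrix $A=\nabla\vv$ satisfies $\dot A=-A^2$ along
it. The solution of $\dot Y=AY$, $Y(t_1)=1$, then has $\ddot Y=0$, so
$Y=1+(t-t_1)A(t_1)$. Conservation of the current gives
$\dot\rho=-\rho\,{\rm tr}A$, and hence
\begin{equation}\label{tr}
\rho(t)\,\det\bigl(1+(t-t_1)A(t_1)\bigr)=\rho(t_1).
\end{equation}
The determinant is bounded for $0\le t\le T$, so $|\rho|$ stays away from
zero. The line cannot leave ${\cal U}$ within the slab, in either direction.

Thus ${\cal U}$ is the union of the lines starting from
${\cal U}\cap\{t=0\}$, and by (\ref{tr}) the current is determined by the
initial values of $\rho$ and $\vv$. These are determined by the initial field.
Indeed, $\rho$ is $\pm\dv\E$ or $\pm\dv\B$, and $\vv=\E\times\B/|\E|^2$ on a
dense subset of $\{\rho(0,\cdot)\ne0\}$. Two solutions with the same initial
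field therefore have the same $J$ and $K$. Their difference solves Maxwell's
vacuum equations with zero data, so it vanishes. \hfill$\square$

\vskip 0.5cm
We close with the limits of these results. Theorem 2 does not have the
locality of Theorem 1, since its solutions may radiate weakly. For four
independent currents we have proved non-uniqueness, but not density. Theorem 4
does not assert existence for general data. In a medium, Theorems 1 and 2 show
that a predictive version of EED needs a law for the currents beyond Frobenius
integrability.

\newpage
\noindent{\bf \large References}
\vskip 0.5cm
[1]. {\bf S.Donev, M.Tashkova}, {\it Extended Electrodynamics: I. Basic
Notions, Principles and Equations}, arXiv:patt-sol/9709006.

[2]. {\bf S.Donev, M.Tashkova}, {\it Energy-momentum directed nonlinearization
of Maxwell's equations in the case of a continuous medium}, Proc. R. Soc.
Lond. A 450 (1995), 281.

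[3]. {\bf S.Donev, M.Tashkova}, {\it Extended Electrodynamics: II. Properties
and invariant characteristics of the non-linear vacuum solutions},
arXiv:patt-sol/9710001.

[4]. {\bf S.Donev, M.Tashkova}, {\it Extended Electrodynamics: III. Free
Photons and (3+1)-Soliton-like Vacuum Solutions}, arXiv:patt-sol/9710003.

[5]. {\bf S.Donev, M.Tashkova}, {\it Parallel Objects and Field Equations},
arXiv:math-ph/0205046.

[6]. {\bf S.Donev}, {\it Screw Photon-like (3+1)-Solitons in Extended
Electrodynamics}, arXiv:hep-th/0104088.

[7]. {\bf J.Nash}, {\it $C^1$ isometric imbeddings}, Ann. Math. 60 (1954), 383.

[8]. {\bf M.Gromov}, {\it Partial Differential Relations}, Springer, 1986.

[9]. {\bf E.T.Whittaker}, {\it On an expression of the electromagnetic field
due to electrons by means of two scalar potential functions}, Proc. London
Math. Soc. (2) 1 (1904), 367.

[10]. {\bf J.-M.Coron, P.Lissy}, {\it Local null controllability of the
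three-dimensional Navier--Stokes system with a distributed control having two
vanishing components}, Invent. Math. 198 (2014), 833.

[11]. {\bf E.Zuazua}, {\it Switching control}, J. Eur. Math. Soc. 13 (2011), 85.

[12]. {\bf H.Federer, W.H.Fleming}, {\it Normal and integral currents}, Ann.
Math. 72 (1960), 458.

[13]. {\bf S.Daneri, L.Sz\'ekelyhidi Jr.}, {\it Non-uniqueness and h-principle
for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration.
Mech. Anal. 224 (2017), 471.

[14]. {\bf A.Bensoussan, J.-L.Lions, G.Papanicolaou}, {\it Asymptotic Analysis
for Periodic Structures}, North-Holland, 1978.

[15]. {\bf M.Briane, G.W.Milton}, {\it Isotropic realizability of current
fields in $\mathbb R^3$}, arXiv:1409.7658.

[16]. {\bf I.Robinson}, {\it Null electromagnetic fields}, J. Math. Phys. 2
(1961), 290.

\end{document}
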